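\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Ter}[equation]{Terminology}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\cK}{\cat K}
\newcommand{\cL}{\cat L}
\newcommand{\cP}{\cat P}
\newcommand{\cQ}{\cat Q}
\newcommand{\cC}{\cat C}
\newcommand{\cI}{\cat I}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\sto}{\rightsquigarrow}
\newcommand{\pw}[1]{^{\otimes #1}}
\newcommand{\ideal}[1]{\langle #1\rangle}
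\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Fully faithful up to nilpotence]{The tensor triangular geometry of functors that are fully faithful up to nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders showed that a fully faithful geometric functor induces a spectral quotient map with connected fibers on Balmer spectra. We obtain the same conclusion for any functor between essentially small rigid tt-categories that is fully faithful up to tensor-nilpotence. The quotient property needs only a uniform nilpotence bound on the morphisms killed by the functor, so it holds for every descendable geometric functor. We also prove the converse: every spectral quotient map with connected fibers is induced by a fully faithful geometric functor. In particular, such a functor need not induce a topological quotient, even over a noetherian base. As an application, we show that the graded comparison map has connected fibers whenever the graded endomorphism ring of the unit is noetherian.
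\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the connectedness theorem of tensor triangular geometry. Sanders \cite[Theorem~5.5]{San25} proved that a fully faithful geometric functor between rigidly-compactly generated tt-categories induces a strong spectral quotient map with connected fibers. We weaken its hypotheses and determine exactly which maps occur.

Call a morphism $h$ a \emph{multiple} of a morphism $g$ if $h=p\circ(g\otimes z)\circ q$ for some object $z$ and morphisms $p,q$. We say that a tt-functor $F:\cK\to\cL$ is
\begin{itemize}
\item \emph{uniformly nil-faithful} if there is an $N\ge1$, called an \emph{exponent}, such that $F(g)=0$ implies $g\pw N=0$;
\item \emph{nil-full} if for all $h_1:Fa_1\to Fb_1$ and $h_2:Fa_2\to Fb_2$ with $h_1\otimes h_2=0$, there are morphisms $\alpha_1,\alpha_2$ in $\cK$ and $n\ge 1$ such that $F(\alpha_1\otimes\alpha_2)=0$ and $h_i\pw n$ is a multiple of $F(\alpha_i)$ for $i=1,2$.
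\end{itemize}
Faithful functors satisfy the first condition and full functors satisfy the second.

\begin{Thm}\label{thm:main}
Let $F:\cK\to\cL$ be a tt-functor between essentially small rigid tt-categories. If $F$ is uniformly nil-faithful and nil-full, then $\varphi:\Spc(\cL)\to\Spc(\cK)$ is a strong spectral quotient map with connected fibers.
\end{Thm}

This is proved in Section~\ref{sec:connected}. Restricting a fully faithful geometric functor to compact objects recovers Sanders' theorem. Algebraic geometry shows how much weaker the new hypotheses are. For a proper morphism $f:X\to Y$ of noetherian schemes, $f^*$ is fully faithful only when $\cat O_Y\simeq Rf_*\cat O_X$. This excludes elliptic fibrations, nilpotent thickenings and resolutions of non-rational singularities. In contrast, Theorem~\ref{thm:main} applies to $f^*$ if and only if $f$ has connected fibers (Example~\ref{exa:proper}).

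The quotient property requires less:

\begin{Thm}\label{thm:quotient}
Let $F:\cK\to\cL$ be a uniformly nil-faithful tt-functor between essentially small tt-categories, with $\cK$ rigid. Then $\varphi$ is surjective, lifts every immediate specialization, and is a strong spectral quotient map. This applies to the restriction to compact objects of any descendable geometric functor.
\end{Thm}

This is proved in Section~\ref{sec:quotient}. The case of a faithful geometric functor is \cite[Theorem~4.1]{San25}, where faithfulness is required on the whole big category. For descendable algebras, quotient statements were known under finiteness hypotheses; see \cite{Bal16} and \cite{BCH}. The Tate Intermediate Value Theorem \cite{BS25} contains a related lifting result for completions. Surjectivity is due to Balmer \cite[Theorem~1.3]{Bal18} and needs no uniform exponent, whereas the quotient property does (Remark~\ref{rem:sharp}).

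The proofs in \cite{San25} use the tensor idempotents of the big category. We keep the reduction to local categories used there, but replace the idempotents by a descent statement for direct sum decompositions (Proposition~\ref{prop:descent}). It uses neither a big category nor an enhancement. Nor does it assume that the homological and triangular spectra agree, which can fail \cite{BHR26}.

\subsection*{The converse}
No further topological property can be added to the conclusion of either theorem.

\begin{Thm}\label{thm:converse}
For a spectral map $\varphi:X\to Y$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is a spectral quotient map with connected fibers.
\item $\varphi$ is isomorphic to the map induced by a fully faithful geometric functor.
\item $\varphi$ is isomorphic to the map induced by a functor as in Theorem~\ref{thm:main}.
\end{enumerate}
Likewise, $\varphi$ is a spectral quotient map if and only if it is isomorphic to the map induced by a functor as in Theorem~\ref{thm:quotient}.
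\end{Thm}

This is proved in Section~\ref{sec:realization}. It yields a fully faithful geometric functor for which $\varphi$ is not a topological quotient map, although its target is noetherian (Example~\ref{exa:fence}). This corrects \cite[Remark~5.6]{San25}.

\subsection*{The comparison map}
Sanders \cite[Theorem~10.8]{San25} showed that the graded comparison map of a big tt-category is a spectral quotient when the graded endomorphism ring of the unit is coherent. For noetherian rings we can also control the fibers.

\begin{Thm}\label{thm:comparison}
Let $\cK$ be an essentially small rigid tt-category whose graded ring $R=\End^\bullet_{\cK}(\unit)$ is noetherian. Then $\rho:\Spc(\cK)\to\Spec^h(R)$ is a topological quotient map with connected fibers.
\end{Thm}

This is proved in Section~\ref{sec:comparison}. It contains the classical Zariski Connectedness Theorem, with no vanishing assumption on higher direct images.

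\subsection*{Outline of the document}
Sections~\ref{sec:spectral} and~\ref{sec:nil} contain the topological and categorical preparations. Section~\ref{sec:descent} proves the descent statement, from which Theorems~\ref{thm:quotient} and~\ref{thm:main} are deduced in Sections~\ref{sec:quotient} and~\ref{sec:connected}. Part~\ref{part:II} treats examples, the converse and the comparison map.

\subsection*{Notation and conventions}
\begin{enumerate}
\item The notation $x\sto y$ means $y\in\overline{\{x\}}$, and $\gen(y)=\{x\mid x\sto y\}$. Connected spaces are nonempty.
\item The thick tensor-ideal generated by $a$ is $\ideal a$. We abbreviate $g\otimes\id_z$ to $g\otimes z$.
\item A \emph{geometric functor} is a coproduct-preserving tt-functor between rigidly-compactly generated tt-categories. All other tt-categories are essentially small.
\item Properties and spectra of stable $\infty$-categories refer to their homotopy categories.
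\end{enumerate}

\part{The connectedness theorem up to nilpotence}

\section{Spectral quotients and immediate specializations}\label{sec:spectral}

\begin{Ter}
A subset of a spectral space is \emph{Thomason closed} if its complement is quasi-compact open, or equivalently if it is closed and constructible. A surjective spectral map $\varphi:X\to Y$ is a \emph{spectral quotient map} if every subset of $Y$ with Thomason closed preimage is Thomason closed. It is \emph{strong} if this remains true for $\varphi^{-1}(U)\to U$ whenever $U$ is an intersection of quasi-compact opens. A specialization $y\sto y'$ is \emph{immediate} if $y\neq y'$ and no third point lies between them. It \emph{lifts} if it is the image of a specialization in $X$.
\end{Ter}

\begin{Rem}
We use the following facts from \cite{DST19}. The constructible topology is compact Hausdorff, and spectral maps are continuous for it. A proconstructible subset is closed if and only if it is stable under specialization. A nonempty proconstructible subset has both maximal and minimal points for the specialization order. Every closed subset is the intersection of the Thomason closed subsets containing it.
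\end{Rem}

The next result is a topological counterpart of the relation between arc-covers and spectral submersions in \cite[Section~2]{BM21}.

\begin{Prop}\label{prop:immediate}
Let $\varphi:X\to Y$ be a surjective spectral map that lifts every immediate specialization.
\begin{enumerate}
\item The map $\varphi$ is a strong spectral quotient.
\item Suppose that every $y\sto y'$ in $Y$ with $y\ne y'$ factors as $y\sto y''\sto y'$ with $y\sto y''$ immediate. Then $\varphi$ is a topological quotient.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $C\subseteq Y$ have closed preimage. Then $C=\varphi(\varphi^{-1}(C))$ is proconstructible, and it is stable under immediate specializations because these lift. Suppose that $C$ is not closed. Then there is a $y'\notin C$ such that $C\cap\gen(y')\neq\emptyset$. Choose a point $z$ of this proconstructible set having no proper specialization in it. In both cases we will find an immediate specialization $z\sto z'$ with $z'\in\gen(y')$. Then $z'\in C\cap\gen(y')$, which contradicts the choice of $z$.

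In (b), the point $z'$ exists by hypothesis. In (a), we assume that $\varphi^{-1}(C)$ is Thomason closed. Then $Y\setminus C$ is also proconstructible, so $C$ is constructible. Choose a point $z'$ of the nonempty proconstructible set $(\overline{\{z\}}\cap\gen(y'))\setminus C$ having no proper generalization in it. A point between $z$ and $z'$ equals $z$ if it lies in $C$, and equals $z'$ otherwise. So $z\sto z'$ is immediate.

This proves (b) and shows that $\varphi$ is a spectral quotient. It is strong because the hypotheses pass to $\varphi^{-1}(U)\to U$ for any intersection $U$ of quasi-compact opens.
\end{proof}

\begin{Lem}\label{lem:compact}
Let $\cat Z$ be a downward directed family of Thomason closed subsets of a spectral space. Suppose that its intersection is a disjoint union $C_1\sqcup C_2$ of closed sets. There is a Thomason closed $W_2\supseteq C_2$ disjoint from $C_1$. For any such $W_2$, there are a Thomason closed $W_1\supseteq C_1$ disjoint from $W_2$ and a $Z\in\cat Z$ with $Z\subseteq W_1\cup W_2$.
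\end{Lem}

\begin{proof}
A downward directed family of proconstructible sets with empty intersection has an empty member. Apply this in turn to the sets $W\cap C_1$ with $W\supseteq C_2$ Thomason closed, to the sets $W\cap W_2$ with $W\supseteq C_1$ Thomason closed, and to the sets $Z\setminus(W_1\cup W_2)$ with $Z\in\cat Z$.
\end{proof}

\section{Nil-faithful and nil-full functors}\label{sec:nil}

\begin{Hyp}
For the rest of this part, $F:\cK\to\cL$ is a tt-functor, $\cK$ is rigid, and $\varphi=\Spc(F)$. Recall from \cite{Bal05} that the Thomason closed subsets of a Balmer spectrum are the supports of objects, and that $\supp(Fa)=\varphi^{-1}(\supp(a))$.
\end{Hyp}

\begin{Rem}\label{rem:multiples}
The relation of being a multiple is transitive. It is preserved by tt-functors and by tensor products of morphisms, and multiples of zero are zero. We also need the following facts.
\begin{enumerate}
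\item For $\sigma:u\to\unit$ and $h:x\to y$ we have $\sigma\otimes h=h\circ(\sigma\otimes x)$. Hence, if $u\xrightarrow{\sigma}\unit\xrightarrow{\eta}r\to\Sigma u$ is exact, then $\sigma\otimes\eta=0$, and $h$ is a multiple of $\eta$ if and only if $\sigma\otimes h=0$.
\item A morphism $x\to y$ of dualizable objects and its adjoints $\unit\to x^\vee\otimes y$ and $x\otimes y^\vee\to\unit$ are multiples of one another.
\item For $g:x\to y$ and $g':y\to z$ with $y$ dualizable, $g'g$ is a multiple of $g\otimes g'$. Indeed, it is the composite
\[
x\longrightarrow x\otimes y^\vee\otimes y\xrightarrow{g\otimes y^\vee\otimes g'}y\otimes y^\vee\otimes z\longrightarrow z.
\]
\item A dualizable object $b$ is a summand of $b\pw n\otimes(b^\vee)\pw{(n-1)}$ for each $n\ge1$.
\item For any morphism $g$, the objects $z$ such that $g\pw n\otimes z=0$ for some $n$ form a thick tensor-ideal \cite[Proposition~2.12]{Bal10}.
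\end{enumerate}
\end{Rem}

\begin{Rem}\label{rem:xi}
For $b\in\cK$, let $\xi_b$ be the fiber of the coevaluation $\unit\to b^\vee\otimes b$, as in \cite{Bal10}. It is a morphism to $\unit$ with $\xi_b\otimes b=0$ and $\cone(\xi_b\pw n)\in\ideal b$. By Remark~\ref{rem:multiples}(e), every $z\in\ideal{Fb}$ satisfies $F(\xi_b\pw n)\otimes z=0$ for some $n$. If instead $Fb\otimes z=0$, then $F(\xi_b\pw n)\otimes z$ is invertible for all $n$.
\end{Rem}

\begin{Not}
For $\cP\in\Spc(\cK)$, let $\cL_{\cP}$ be the idempotent completion of $\cL/\ideal{F(\cP)}$ and let $F_{\cP}:\cK/\cP\to\cL_{\cP}$ be the induced functor. By \cite[Proposition~3.11 and Corollary~3.14]{Bal05}, it induces $\varphi^{-1}(\gen(\cP))\to\gen(\cP)$ on spectra. The category $\cK/\cP$ is rigid, and $\cL_{\cP}$ is rigid if $\cL$ is.
\end{Not}

\begin{Lem}\label{lem:localize}
If $F$ is uniformly nil-faithful, then so is $F_{\cP}$. If $F$ is nil-full, then so is $F_{\cP}$.
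\end{Lem}

\begin{proof}
Let $S$ be the class of morphisms $\sigma:u\to\unit$ in $\cK$ with cone in $\cP$. It is closed under tensor products, and its members become invertible in $\cK/\cP$. Each $z\in\ideal{F(\cP)}$ lies in $\ideal{Fb}$ for some $b\in\cP$, so $F\sigma\otimes z=0$ for some $\sigma\in S$ by Remark~\ref{rem:xi}. This has two consequences.
\begin{enumerate}
\item If a morphism $h$ of $\cL$ vanishes in $\cL_{\cP}$, then it factors through such a $z$. Hence $F\sigma\otimes h=0$ for some $\sigma\in S$.
\item If $x,y\in\cL$ and $h:x\to y$ is a morphism in $\cL_{\cP}$, then $F\sigma\otimes h$ comes from $\cL$ for some $\sigma\in S$. To see this, write $h=s^{-1}g$ with $z=\cone(s)\in\ideal{F(\cP)}$. If $F\sigma\otimes z=0$, then $g\circ(F\sigma\otimes x)$ factors through $s$.
\end{enumerate}
Suppose that $F$ has exponent $N$. Up to isomorphism, a morphism of $\cK/\cP$ is the image of a morphism $g$ of $\cK$. If $F_{\cP}$ kills it, then $F(\sigma\otimes g)=0$ for some $\sigma\in S$ by (a). So $(\sigma\otimes g)\pw N=0$, and $g\pw N=0$ in $\cK/\cP$.

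Suppose that $F$ is nil-full, and let $h_i:Fa_i\to Fb_i$ be morphisms in $\cL_{\cP}$ with $h_1\otimes h_2=0$. By (b), there are $\sigma_i:u_i\to\unit$ in $S$ such that $F\sigma_i\otimes h_i$ lifts to a morphism $h_i':F(u_i\otimes a_i)\to Fb_i$ in $\cL$. By (a), after tensoring $\sigma_1$ with a further member of $S$ we may assume that $h_1'\otimes h_2'=0$ in $\cL$. The morphisms $\alpha_i$ provided for the $h_i'$ also work for the $h_i$, since $h_i'$ and $h_i$ are isomorphic in $\cL_{\cP}$.
\end{proof}

For rigid categories, the next lemma is Balmer's generalized Carlson theorem \cite[Theorem~2.11]{Bal07}.

\begin{Lem}\label{lem:split}
Let $x,z_1,z_2$ be objects of an idempotent-complete tt-category, with $x$ and $z_2$ dualizable. Suppose that $\supp(z_1)$ and $\supp(z_2)$ are disjoint and cover $\supp(x)$. Then $x\simeq w_1\oplus w_2$ with $w_i\in\ideal{z_i}$ and $w_1\otimes z_2=0$. In particular, $w_1\otimes w_2=0$ and $\supp(w_i)=\supp(x)\cap\supp(z_i)$.
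\end{Lem}

\begin{proof}
By \cite[Corollary~2.4 and Lemma~4.2]{Bal05}, a tensor power of $z_1\otimes z_2$ vanishes. After replacing $z_1$ by a power, we have $z_1\otimes z_2=0$ by Remark~\ref{rem:multiples}(d). Hence also $z_1\otimes z_2^\vee=0$. By the same references, a power of $x$ lies in $\ideal{z_1\oplus z_2}$, and therefore so does $x$.

Duality for $z_2$ shows that there are no nonzero morphisms in either direction between $z_1\otimes y$ and $z_2\otimes y'$, for any $y,y'$. So there are none between $\ideal{z_1}$ and $\ideal{z_2}$. All morphisms between sums $w_1\oplus w_2$ with $w_i\in\ideal{z_i}$ are thus diagonal. These sums therefore form a thick tensor-ideal, and it contains $x$.
\end{proof}

\section{Decompositions descend}\label{sec:descent}

We now show that a decomposition of $Fa$ is visible in $\Spc(\cK)$ as soon as its summands are separated by morphisms of $\cK$. The argument is a finite substitute for induction along the Adams tower of a descendable algebra \cite[Section~3]{Mat16}.

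\begin{Not}\label{not:ideals}
Fix morphisms $\eta_1:\unit\to r_1$ and $\eta_2:\unit\to r_2$ in $\cK$ with $\eta_1\otimes\eta_2=0$. Throughout this section $\{i,j\}=\{1,2\}$. For each $s\ge1$, choose an exact triangle
\[
\Sigma^{-1}(r_1\pw s\oplus r_2\pw s)\longrightarrow u_s\xrightarrow{\ \zeta_s\ }\unit\xrightarrow{(\eta_1\pw s,\,\eta_2\pw s)}r_1\pw s\oplus r_2\pw s.
\]
For $s\le n$, tensoring with $\eta_i\pw{(n-s)}$ gives transition maps $r_i\pw s\to r_i\pw n$. Together with $\id_\unit$ they extend to a morphism of triangles, so $\zeta_s$ factors through $\zeta_n$.

Let $\cI_i(k)$ be the class of morphisms $\tau$ of $\cK$ with $\tau\otimes\eta_j\pw k=0$. Let $\cI_i(k)^m$ be the class of composites of $m$ such morphisms. These classes increase with $k$, and they are closed under sums and under composition with arbitrary morphisms. Every multiple of $\eta_i$ lies in $\cI_i(1)$.
\end{Not}

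\begin{Lem}\label{lem:step}
Let $k,m\ge1$ and $n=3m+k$. For any morphism $\beta:x\to y$ in $\cK$,
\[
\zeta_n\otimes\beta\in\cI_1(k)^{2m+1}+\cI_2(k)^{2m+1}
\quad\Longrightarrow\quad
\beta\in\cI_1(2k)^m+\cI_2(2k)^m.
\]
\end{Lem}

\begin{proof}
Write $\beta\circ(\zeta_n\otimes x)=\theta_1+\theta_2$, where $\theta_i$ is a composite
\[
u_n\otimes x\xrightarrow{\ \gamma_i\ }p_i^m\to p_i^{m+1}\to\cdots\to p_i^{3m}=y
\]
of $2m+1$ morphisms in $\cI_i(k)$. Put $t_i^s=\Sigma^{-1}r_i\pw s\otimes x$. The transition maps $t_i^s\to t_i^{s+1}$ lie in $\cI_i(1)$. For $m\le s\le 3m$, let
\[
d_i^s:t_i^s\to t_i^n\to u_n\otimes x
\]
be the transition map followed by the boundary map. It is a multiple of $\eta_i\pw k$, because $n-s\ge k$. Thus $\gamma_j\otimes d_i^s=0$, and Remark~\ref{rem:multiples}(c) gives $\gamma_jd_i^s=0$. Moreover $(\theta_1+\theta_2)d_i^s=0$, because $(\zeta_n\otimes x)d_i^s=0$. Hence
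\begin{equation}\label{eq:vanish}
\gamma_jd_i^s=0\qquad\text{and}\qquad\theta_id_i^s=0.
\end{equation}

Let $q_i^s$ be a cone of the composite $t_i^s\to u_n\otimes x\to p_i^s$. For $m\le s<3m$, complete the given maps $t_i^s\to t_i^{s+1}$ and $p_i^s\to p_i^{s+1}$ to a morphism of triangles. We claim that each composite $q_i^s\to q_i^{s+2}$ lies in $\cI_i(2k)$. Tensoring this composite with $\eta_j\pw{2k}$ gives
\[
q_i^s\longrightarrow q_i^{s+1}\otimes r_j\pw k\longrightarrow q_i^{s+2}\otimes r_j\pw{2k}.
\]
Each of these two arrows belongs to a morphism of triangles whose $t$- and $p$-components vanish. So the first arrow factors through $p_i^{s+1}\otimes r_j\pw k$, and the second arrow vanishes on that object. This proves the claim. It follows that the composite $\kappa_i:q_i^m\to q_i^{3m}$ lies in $\cI_i(2k)^m$.

The map $t_i^{3m}\to p_i^{3m}=y$ is zero by \eqref{eq:vanish}. Hence $y\to q_i^{3m}$ has a retraction $\pi_i$. Let $\iota:u_m\otimes x\to u_n\otimes x$ come from a morphism of triangles as in Notation~\ref{not:ideals}. The restrictions of $\iota$ to $t_1^m$ and $t_2^m$ are $d_1^m$ and $d_2^m$. The composite
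\[
u_m\otimes x\xrightarrow{\ \iota\ }u_n\otimes x\xrightarrow{\ \gamma_i\ }p_i^m\longrightarrow q_i^m
\]
vanishes on $t_j^m$ by \eqref{eq:vanish}, and on $t_i^m$ by the definition of $q_i^m$. It therefore equals $\lambda_i\circ(\zeta_m\otimes x)$ for some $\lambda_i:x\to q_i^m$.

Put $\beta_i=\pi_i\kappa_i\lambda_i\in\cI_i(2k)^m$. By construction $\beta_i\circ(\zeta_m\otimes x)=\theta_i\iota$, so
\[
(\beta-\beta_1-\beta_2)\circ(\zeta_m\otimes x)=\bigl(\beta\circ(\zeta_n\otimes x)-\theta_1-\theta_2\bigr)\iota=0.
\]
Thus $\beta-\beta_1-\beta_2$ is the sum of a morphism factoring through $\eta_1\pw m\otimes x$ and a morphism factoring through $\eta_2\pw m\otimes x$. Since $\eta_i\pw m\otimes x\in\cI_i(1)^m$, the lemma follows.
\end{proof}

\begin{Prop}\label{prop:descent}
Suppose that $F$ is uniformly nil-faithful. Let $a\in\cK$ and let $Fa\simeq w_1\oplus w_2$. Assume that there are morphisms $\alpha_1,\alpha_2$ in $\cK$ with $\alpha_1\otimes\alpha_2=0$ such that $\id_{w_i}$ is a multiple of $F(\alpha_i)$ for $i=1,2$. Then $\supp(w_1)=\varphi^{-1}(\supp(a_1))$ for some $a_1\in\cK$.
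\end{Prop}

\begin{proof}
By Remark~\ref{rem:multiples}(b), we may replace $\alpha_i$ by its adjoint $\eta_i:\unit\to r_i$ and adopt Notation~\ref{not:ideals}. By Remark~\ref{rem:multiples}(a), the fiber of $F\eta_i\otimes w_i$ is the zero morphism. So $F\eta_i\otimes w_i$ is split monic, and by induction so is $F(\eta_i\pw n)\otimes w_i$. Consequently, for any morphism $g$ of $\cK$ and any $n\ge1$,
\begin{equation}\label{eq:kills}
g\otimes\eta_i\pw n=0\quad\Longrightarrow\quad Fg\otimes w_i=0.
\end{equation}
This applies to $g=\zeta_n$ for both values of $i$, and gives $F(\zeta_n\otimes a)=0$. Let $N$ be an exponent for $F$. By Remark~\ref{rem:multiples}(d), $\zeta_n\pw N\otimes a=0$ for all $n$. Since $\zeta_s$ factors through $\zeta_n$ for $s\le n$, we obtain
\[
\zeta_{n_N}\otimes\cdots\otimes\zeta_{n_1}\otimes a=0\qquad\text{for all }n_1,\dots,n_N\ge1.
\]

For $0\le l\le N$, put $k_l=2^{N-l}$ and $m_l=2^{l+1}-1$. Then $k_{l-1}=2k_l$ and $m_l=2m_{l-1}+1$. Take $n_l=3m_{l-1}+k_l$ for $1\le l\le N$, and let $\beta_l=\zeta_{n_l}\otimes\cdots\otimes\zeta_{n_1}\otimes a$. Starting from $\beta_N=0$, Lemma~\ref{lem:step} and descending induction show that
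\[
\beta_l\in\cI_1(k_l)^{m_l}+\cI_2(k_l)^{m_l}\qquad(0\le l\le N).
\]
For $l=0$ this says that $\id_a=\epsilon_1+\epsilon_2$ with $\epsilon_i\in\cI_i(2^N)$.

By \eqref{eq:kills} we have $F\epsilon_2\otimes w_1=0$ and $F\epsilon_1\otimes w_2=0$. The latter says that $F\epsilon_2\otimes w_2$ is the identity. Hence $a_1=\cone(\epsilon_2)$ satisfies
\[
Fa_1\otimes w_1\simeq(Fa\oplus\Sigma Fa)\otimes w_1\qquad\text{and}\qquad Fa_1\otimes w_2=0.
\]
As $\supp(Fa_1)\subseteq\supp(Fa)=\supp(w_1)\cup\supp(w_2)$, it follows that $\supp(Fa_1)=\supp(w_1)$.
\end{proof}

\section{Uniformly nil-faithful functors are quotient maps}\label{sec:quotient}

\begin{Rem}\label{rem:descendable}
Let $f^*:\cat T\to\cat S$ be a geometric functor with right adjoint $f_*$, and let $A=f_*\unit$. The functor is \emph{descendable} if $\unit$ lies in the thick tensor-ideal of $\cat T$ generated by $A$. The fiber $\xi$ of $\unit\to A$ satisfies $\xi\otimes A=0$, so in that case $\xi\pw N=0$ for some $N$ by Remark~\ref{rem:multiples}(e). If $g:x\to y$ is killed by $f^*$, then $x\to y\to f_*f^*y\simeq A\otimes y$ is zero. Hence $g$ is a multiple of $\xi$, and $g\pw N=0$. Descendable functors are thus uniformly nil-faithful.
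\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
A tt-functor with rigid source that detects tensor-nilpotence of morphisms is surjective on spectra \cite[Theorem~1.3]{Bal18}. By Proposition~\ref{prop:immediate} and Remark~\ref{rem:descendable}, it remains to lift an immediate specialization $\cQ\sto\cP$. By Lemma~\ref{lem:localize} we may replace $F$ by $F_{\cP}$. Then $\cL$ is idempotent-complete and $\overline{\{\cQ\}}=\{\cQ,\cP\}$.

Suppose that there is no lift. The fibers $C_1=\varphi^{-1}(\{\cQ\})$ and $C_2=\varphi^{-1}(\{\cP\})$ are then nonempty, proconstructible and stable under specialization, hence closed. Their union is the intersection of the directed family $\{\supp(Fa)\}_{a\notin\cQ}$. Choose an object $b\in\cQ\setminus\cP$. The set $W_2=\supp(Fb)$ contains $C_2$ and is disjoint from $C_1$. Lemmas~\ref{lem:compact} and~\ref{lem:split} provide an $a\notin\cQ$ and a decomposition $Fa\simeq w_1\oplus w_2$ with
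\[
w_1\otimes Fb=0,\qquad w_2\in\ideal{Fb},\qquad C_1\subseteq\supp(w_1).
\]

By Remark~\ref{rem:xi}, there is a power $\sigma$ of $\xi_b$ such that $F\sigma\otimes w_2=0$, while $F\sigma\otimes w_1$ is invertible. Let $\eta:\unit\to\cone(\sigma)$ be the canonical map. Then $\sigma\otimes\eta=0$ and $\id_{w_1}$ is a multiple of $F\sigma$. Also $\id_{w_2}$ is a multiple of $F\eta$ by Remark~\ref{rem:multiples}(a). By Proposition~\ref{prop:descent}, $\supp(w_1)$ is the preimage of a closed set. That set contains $\cQ$, and hence $\cP$. Thus $C_2\subseteq\supp(w_1)\cap\supp(Fb)=\emptyset$, a contradiction.
\end{proof}

\section{Nil-full functors have connected fibers}\label{sec:connected}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:quotient}, $\varphi$ is a strong spectral quotient, and its fibers are nonempty. To study the fiber over $\cP$, we replace $F$ by $F_{\cP}$ using Lemma~\ref{lem:localize}. Now $\cL$ is rigid and idempotent-complete, and $\cP$ is a closed point. The fiber is the intersection of the directed family $\{\supp(Fa)\}_{a\notin\cP}$.

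Suppose that the fiber is a disjoint union $C_1\sqcup C_2$ of nonempty closed sets. Lemmas~\ref{lem:compact} and~\ref{lem:split} give an $a\notin\cP$ and a decomposition $Fa\simeq w_1\oplus w_2$ with $w_1\otimes w_2=0$ and $C_i\subseteq\supp(w_i)$. The associated idempotents $e_1,e_2\in\End(Fa)$ satisfy $e_1\otimes e_2=0$. Since $F$ is nil-full, there are $\alpha_1,\alpha_2$ and $n$ such that $F(\alpha_1\otimes\alpha_2)=0$ and $e_i\pw n$ is a multiple of $F(\alpha_i)$. Let $N$ be an exponent for $F$. Replacing $\alpha_i$ by $\alpha_i\pw N$ and $n$ by $nN$, we may assume that $\alpha_1\otimes\alpha_2=0$.

We have $F(a\pw n)\simeq w_1\pw n\oplus w_2\pw n$. The identity of $w_i\pw n$ is a multiple of $e_i\pw n$, and hence of $F(\alpha_i)$. By Proposition~\ref{prop:descent}, the set $\supp(w_1)=\supp(w_1\pw n)$ is a union of fibers. This is impossible, because it contains $C_1$ and is disjoint from $C_2$.
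\end{proof}

\part{Examples and applications}\label{part:II}

\section{Examples beyond fully faithful functors}

\begin{Exa}
Let $f^*:\cat T\to\cat S$ be a descendable geometric functor and let $A=f_*\unit$. Full faithfulness means that $\unit\simeq A$. Assume only that the multiplication $\mu:A\otimes A\to A$ detects nilpotence: every morphism from a compact object to $A\otimes A$ that is killed by $\mu$ is nilpotent for the ring structure of $A\otimes A$. Then Theorem~\ref{thm:main} applies to $\cat T^c\to\cat S^c$.

To check nil-fullness, it suffices by Remark~\ref{rem:multiples}(b) to consider $h_i:f^*x_i\to\unit$ with $x_i$ compact and $h_1\otimes h_2=0$. The adjoints $g_i:x_i\to A$ satisfy $\mu(g_1\otimes g_2)=0$. So $g_1^n\otimes g_2^n=0$ for some $n$, where $g_i^n:x_i\pw n\to A$ is adjoint to $h_i\pw n$. A coproduct-preserving homological functor $H$ satisfies $H(A)=\colim H(y)$, a filtered colimit over the maps $y\to A$ with $y$ compact \cite[Section~2]{Kra00}. Applying this in each tensor variable in turn, we factor $g_i^n$ through morphisms $\alpha_i:x_i\pw n\to y_i$ of compact objects with $\alpha_1\otimes\alpha_2=0$. Then $h_i\pw n$ factors through $f^*\alpha_i$.
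\end{Exa}

\begin{Exa}\label{exa:proper}
Let $f:X\to Y$ be a proper morphism of noetherian schemes. Then $f^*:\Perf(Y)\to\Perf(X)$ satisfies the hypotheses of Theorem~\ref{thm:main} if and only if $f$ has connected fibers. One direction is the theorem, since $\Spc(f^*)=f$. Conversely, suppose that the fibers are connected. A proper surjection of noetherian schemes is descendable \cite[Proposition~11.25]{BhS17}, so we only need nil-fullness.

For a morphism $h$ of perfect complexes, let $D(h)$ be the set of points at whose residue field $h$ is nonzero. It is constructible, being the locus where the total dimension of the cohomology of the cone is smaller than that of the source plus that of the target. We have $D(h\otimes h')=D(h)\cap D(h')$, and $h$ is tensor-nilpotent if $D(h)=\emptyset$ by \cite[Theorem~3.6]{Tho97}. Every constructible subset of $Y$ is $D(\sigma)$ for some $\sigma:u\to\unit$. Indeed, the evaluation map of $b$ gives $\supp(b)$, the map $\xi_b$ gives its complement, tensor products give intersections, and sums give unions.

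Let $h_i:f^*a_i\to f^*b_i$ satisfy $h_1\otimes h_2=0$. On a reduced fiber $X'$ of $f$, the morphism $h_i$ is a matrix over $H^\bullet(X',\cat O)$. The entries of positive degree vanish at all points. Those of degree zero lie in a field, as $X'$ is proper, connected and reduced. Hence $D(h_i)=f^{-1}(C_i)$ for disjoint constructible subsets $C_1,C_2\subseteq Y$. Choose $\sigma_i:u_i\to\unit$ with $D(\sigma_i)=Y\setminus C_i$. Then $(f^*\sigma_i\otimes h_i)\pw n=0$ for some $n$. By Remark~\ref{rem:multiples}(a), $h_i\pw n$ is a multiple of $f^*\eta_i$, where $\eta_i:\unit\to\cone(\sigma_i\pw n)$. Since $D(\eta_i)=C_i$, we have $(\eta_1\otimes\eta_2)\pw m=0$ for some $m$, and we may take $\alpha_i=\eta_i\pw m$.
\end{Exa}

\begin{Exa}\label{exa:pullback}
Let $\cC=\cat A\times_{\cat D}\cat B$ be a pullback of rigid symmetric monoidal stable $\infty$-categories. It is again rigid, and $\cC\to\cat A\times\cat B$ is uniformly nil-faithful with exponent~$2$. Indeed, if $g:x\to y$ is killed, then it is in the image of the Mayer--Vietoris boundary $\Hom_{\cat D}(\Sigma x,y)\to\Hom_{\cC}(x,y)$. If $g':y\to z$ is also killed, then $g'$ vanishes in $\cat D$, and naturality gives $g'g=0$. In particular $g\otimes g=(g\otimes y)(x\otimes g)=0$. Thus $\Spc(\cC)$ is a spectral quotient of $\Spc(\cat A)\sqcup\Spc(\cat B)$.
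\end{Exa}

\begin{Rem}\label{rem:sharp}
The uniform exponent cannot be omitted. Base change along $\mathbb Z_{(p)}\to\mathbb Q\times\mathbb F_p$ detects tensor-nilpotence on perfect complexes and is nil-full, by the argument of Example~\ref{exa:proper}. The induced bijection is not a spectral quotient.

Rigidity of $\cL$ cannot be omitted from Theorem~\ref{thm:main} either. For a field $k$, the constant diagram functor from $\Perf(k)$ to the $\infty$-category of arrows in $\Perf(k)$, with the pointwise tensor product, is fully faithful. The supports of $k\to0$ and $0\to k$ disconnect the spectrum of the target.
\end{Rem}

\section{Realizing quotient maps}\label{sec:realization}

We construct categories for finite spaces and then pass to the limit. This strategy is familiar from Hochster's realization theorem for rings \cite{Hoc69}; see in particular the proof in \cite{Sch26}.

\begin{Not}
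Fix a field $k$. Let $\cat V$ be the $\infty$-category of perfect complexes over $k$. Let $\cat E$ be the $\infty$-category of perfect complexes of graded $k[t]$-modules, with $t$ of weight one; compare \cite{Gal18}. Setting $t=1$ or $t=0$ and forgetting the grading gives symmetric monoidal exact functors $p_1,p_0:\cat E\to\cat V$. Extension of scalars gives a fully faithful functor $c:\cat V\to\cat E$ with $p_1c\simeq\id\simeq p_0c$. We call the objects of its essential image $\thick\ideal\unit$ \emph{constant}.

Every object of $\cat E$ is a finite sum of shifts and twists of $k[t]$ and of modules $k[t]/t^n$. Since $k[t]/t$ is a summand of $k[t]/t\otimes k[t]/t^n$, the only primes of $\cat E$ are $\ker(p_0)=0$ and $\ker(p_1)$.
\end{Not}

\begin{Def}
A \emph{graph} $\Gamma=(V,E)$ will mean a finite directed graph, possibly with loops and multiple edges, in which every vertex is the source of an edge. Define
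\[
\cC(\Gamma)=\cat V^V\times_{(\cat V\times\cat V)^E}\cat E^E,
\]
where the left-hand functor is given by source and target, and the right-hand functor by $(p_1,p_0)$. An object $m$ consists of objects $m_v\in\cat V$ and $m_e\in\cat E$, together with equivalences $p_1(m_e)\simeq m_v$ and $p_0(m_e)\simeq m_{v'}$ for each edge $e:v\to v'$. This is a rigid symmetric monoidal stable $\infty$-category, contravariantly functorial in $\Gamma$. Call $Z\subseteq V$ \emph{closed} if every edge starting in $Z$ ends in $Z$.
\end{Def}

\begin{Lem}\label{lem:graph}
Every prime of $\cC(\Gamma)$ has the form $\cP_v=\{m\mid m_v=0\}$ for some $v\in V$. The sets $\{v\mid m_v\neq0\}$, for $m\in\cC(\Gamma)$, are exactly the closed subsets of $V$. Each closed $Z$ arises from an object $m^Z$ that is constant on all edges except those leading from $V\setminus Z$ to $Z$.
\end{Lem}

\begin{proof}
By Example~\ref{exa:pullback}, every prime is pulled back from one of the factors $\cat V$ or $\cat E$. This gives the first claim. The set $\{v\mid m_v\neq0\}$ is closed because $p_0(m_e)=0$ implies $m_e=0$.

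Given a closed $Z$, let $m^Z_v=k\oplus\Sigma k$ for $v\in Z$, and let $m^Z_v=0$ otherwise. On an edge from $V\setminus Z$ to $Z$ take $m^Z_e=k[t]/t$, whose images under $p_1$ and $p_0$ are $0$ and $k\oplus\Sigma k$. On any other edge $e:v\to v'$ we have $m^Z_v=m^Z_{v'}$, and we take $m^Z_e=c(m^Z_v)$.
\end{proof}

\begin{Thm}\label{thm:realize}
Let $\varphi:X\to Y$ be a spectral quotient map. There is a symmetric monoidal exact functor $F:\cK\to\cL$ of rigid stable $\infty$-categories, uniformly nil-faithful with exponent~$2$, such that $\Spc(F)$ is isomorphic to $\varphi$. If $\varphi$ has connected fibers, then $F$ can be chosen fully faithful.
\end{Thm}

\begin{proof}
Consider the pairs $\lambda=(D,D')$ of finite bounded sublattices of the lattices of quasi-compact opens of $X$ and $Y$ such that $\varphi^{-1}(D')\subseteq D$. They form a directed set. By Stone duality, $\varphi$ is the limit of the corresponding maps $\varphi_\lambda:X_\lambda\to Y_\lambda$ of finite $T_0$-spaces. The projections $X\to X_\lambda$ and $Y\to Y_\lambda$ are surjective, and hence so is $\varphi_\lambda$.

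Let $\Gamma_\lambda$ be the graph with vertex set $X_\lambda$ and one edge $x\to x'$ for each specialization $x\sto x'$, including the trivial ones. By Lemma~\ref{lem:graph}, the map $x\mapsto\cP_x$ is a homeomorphism $X_\lambda\to\Spc(\cC(\Gamma_\lambda))$, natural in $\lambda$. Put $\cL=\colim_\lambda\cC(\Gamma_\lambda)$. Passing to homotopy categories commutes with filtered colimits, and $\Spc$ turns filtered colimits into limits \cite[Proposition~8.2]{Gal18}. Hence $\Spc(\cL)\cong X$.

We will construct $F:\cK\to\cL$ with the following two properties:
\begin{enumerate}
\item For each $m\in\cK$, the set $\supp(Fm)$ is a union of fibers of $\varphi$.
\item For each Thomason closed $Z\subseteq Y$, there is an $m\in\cK$ with $\supp(Fm)=\varphi^{-1}(Z)$.
\end{enumerate}
Note that any $Z$ as in (b) is the preimage of a closed subset $Z_\lambda\subseteq Y_\lambda$ for some $\lambda$.

For general $\varphi$, let $\Gamma'_\lambda$ have vertex set $Y_\lambda$ and the same edge set $E_\lambda$ as $\Gamma_\lambda$, with sources and targets obtained by applying $\varphi_\lambda$. A morphism in $\cC(\Gamma'_\lambda)$ that vanishes in $\cC(\Gamma_\lambda)$ vanishes on all edges and vertices. Its tensor square is zero by Example~\ref{exa:pullback}. So the functor $\cK=\colim_\lambda\cC(\Gamma'_\lambda)\to\cL$ has exponent~$2$. Property (a) holds by construction, and the objects $m^{Z_\lambda}$ give (b).

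If $\varphi$ has connected fibers, we define $\cK$ differently. Call an edge of $\Gamma_\lambda$ \emph{vertical} if its endpoints have the same image in $Y_\lambda$. Let $\cK_\lambda\subseteq\cC(\Gamma_\lambda)$ be the full subcategory of objects that are constant on every vertical edge. It is a thick subcategory containing $\unit$ and closed under tensor products and duals. The transition maps preserve vertical edges, so we obtain a fully faithful functor $\cK=\colim_\lambda\cK_\lambda\to\cL$. The object $m^{\varphi_\lambda^{-1}(Z_\lambda)}$ belongs to $\cK_\lambda$, which gives (b).

For (a), let $m\in\cK_\lambda$. Then $m_x\simeq m_{x'}$ along every vertical edge. So the support of $m$ in $X_\lambda$ meets each fiber of $\varphi_\lambda$ in a relatively open and closed subset. Each fiber of $\varphi$ maps continuously into a fiber of $\varphi_\lambda$. Being connected, it is either contained in $\supp(Fm)$ or disjoint from it.

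In both cases, $\psi=\Spc(F):X\to\Spc(\cK)$ is surjective by Theorem~\ref{thm:quotient}. Since $\varphi$ is a spectral quotient, (a) implies that each $\supp(Fm)$ is the preimage of a Thomason closed subset of $Y$. Together with (b), this shows that $\psi^{-1}$ and $\varphi^{-1}$ embed the lattices of Thomason closed subsets of $\Spc(\cK)$ and of $Y$ onto the same lattice of subsets of $X$. By Stone duality, there is a homeomorphism $\Spc(\cK)\cong Y$ that identifies $\psi$ with $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For (a)$\Rightarrow$(b), take the fully faithful functor of Theorem~\ref{thm:realize}. Then $\Ind(\cK)\to\Ind(\cL)$ is a fully faithful geometric functor. Its restriction to compact objects is the idempotent completion of $F$, which induces the same map on spectra. The implication (b)$\Rightarrow$(c) follows by restricting to compact objects, and (c)$\Rightarrow$(a) is Theorem~\ref{thm:main}. The last assertion combines Theorems~\ref{thm:realize} and~\ref{thm:quotient}.
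\end{proof}

\begin{Cor}
A surjective spectral map is a spectral quotient if and only if it lifts every immediate specialization. Every spectral quotient map is strong.
\end{Cor}

\begin{proof}
Combine Theorems~\ref{thm:realize} and~\ref{thm:quotient} with Proposition~\ref{prop:immediate}.
\end{proof}

\begin{Exa}\label{exa:fence}
Let $X_n=\{u_0,v_0,\dots,u_n,v_n\}$ be the finite space whose proper specializations are $u_l\sto v_l$ and $u_{l+1}\sto v_l$. Let $Y_n$ be the chain $y_n\sto\cdots\sto y_0$, and map $u_l$ and $v_l$ to $y_l$. Retract $X_{n+1}$ onto $X_n$ by sending the two new points to $v_n$. Retract $Y_{n+1}$ onto $Y_n$ by sending the new point to $y_n$. In the limit we get a spectral map
\[
\varphi:X=\{u_l,v_l\mid l\ge0\}\cup\{x_\infty\}\longrightarrow Y=\{y_l\mid l\ge0\}\cup\{y_\infty\},
\]
where $x_\infty=(v_n)_n$ and $y_\infty=(y_n)_n$. The fibers $\{u_l,v_l\}$ and $\{x_\infty\}$ are connected. The immediate specializations of $Y$ are the $y_{l+1}\sto y_l$, and they lift. By Proposition~\ref{prop:immediate} and Theorem~\ref{thm:converse}, $\varphi$ is induced by a fully faithful geometric functor.

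The proper closed subsets of $Y$ are finite, so $Y$ is noetherian. The point $y_\infty$ is generic. Its preimage $\{x_\infty\}$ is closed, because $v_n$ is closed in $X_n$. Hence $\varphi$ is not a topological quotient. Note also that $X$ has Krull dimension one, while $Y$ has infinite Krull dimension. The example is modelled on the arc-covers that fail to be universal submersions; see \cite[Example~5.3]{HS21}.
\end{Exa}

\begin{Rem}
Example~\ref{exa:fence} contradicts the assertion in \cite[Proposition~2.30 and Remark~5.6]{San25} that a noetherian target forces a topological quotient. The argument there uses that every specialization in a noetherian spectral space is a finite composite of immediate ones, which fails for $y_\infty\sto y_0$. The main theorems of \cite{San25} quoted in our introduction do not depend on this. Proposition~\ref{prop:immediate}(b) provides a replacement. It covers all finite-dimensional targets, as well as the spectrum of the category of finite spectra.
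\end{Rem}

\section{Applications to the graded comparison map}\label{sec:comparison}

Let $\cK$ be a rigid tt-category and let $R=\End^\bullet_{\cK}(\unit)$. The comparison map $\rho:\Spc(\cK)\to\Spec^h(R)$ of \cite[Theorem~5.3]{Bal10} satisfies $\rho^{-1}(V(x))=\supp(\cone(x))$ for homogeneous $x\in R$. Write $\eta_x:\unit\to\cone(x)$ for the canonical map. The following lemma is the usual bounded torsion argument for Koszul objects. It takes the place of the theorem on formal functions in the classical proof of connectedness.

\begin{Lem}\label{lem:koszul}
Suppose that $R$ is noetherian, and let $x_1,\dots,x_r\in R$ be homogeneous of even degree. Put $t=\bigotimes_l\cone(x_l)$ and $\eta=\bigotimes_l\eta_{x_l}:\unit\to t$. Then $\eta$ factors as $\unit\xrightarrow{\eta'}t'\xrightarrow{\pi}t$, where $t'\in\thick\ideal\unit$ has the same support as $t$, and $\pi g\in\eta R^0$ for every $g:\unit\to t'$.
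\end{Lem}

\begin{proof}
For $r=0$ take $t'=\unit$. Suppose that $t'$, $\eta'$ and $\pi$ have been found, and adjoin one more element $x$. The $R$-module $M=\Hom^\bullet(\unit,t')$ is finitely generated. So its $x$-power torsion is killed by $x^{n-1}$ for some $n\ge1$. Choose a morphism from the triangle on $x^n$ to the triangle on $x$ with components $x^{n-1}$, $\id_\unit$ and $\tau:\cone(x^n)\to\cone(x)$.

Let $g:\unit\to t'\otimes\cone(x^n)$. Its boundary in $M$ is killed by $x^n$, and hence by $x^{n-1}$. Thus $(t'\otimes\tau)g$ has zero boundary, and equals $g'\otimes\eta_x$ for some $g':\unit\to t'$. It follows that $(\pi\otimes\tau)g=\pi g'\otimes\eta_x$ lies in $(\eta\otimes\eta_x)R^0$. So $t'\otimes\cone(x^n)$, $\eta'\otimes\eta_{x^n}$ and $\pi\otimes\tau$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The map $\rho$ factors as
\[
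\Spc(\cK)\to\Spc(\thick\ideal\unit)\to\Spec^h(R).
\]
The first map is a spectral quotient by Theorem~\ref{thm:quotient}. The second is a closed quotient by \cite[Proposition~10.6]{San25}, which applies to any rigid tt-category that is generated by its unit and has coherent graded ring $R$. Hence $\rho$ is a spectral quotient, and it lifts immediate specializations by the corollary in Section~\ref{sec:realization}. The homogeneous primes of $R$ satisfy the descending chain condition, so $\rho$ is a topological quotient by Proposition~\ref{prop:immediate}(b).

To study the fiber over $\mathfrak p$, we invert the even homogeneous elements outside $\mathfrak p$ and pass to the idempotent completion. This localizes $R$ and leaves the fiber unchanged \cite[Theorems~3.6 and~5.4]{Bal10}. Now $R^0$ is a local ring, and $\{\mathfrak p\}=V(x_1,\dots,x_r)$ for some homogeneous elements $x_l$ of even degree. The fiber $Z=\bigcap_l\supp(\cone(x_l))$ is nonempty and Thomason closed.

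Suppose that $Z=Z_1\sqcup Z_2$ with $Z_1$ and $Z_2$ closed. Both are constructible, so $Z_i=\supp(z_i)$ for some $z_i\in\cK$. Each $x_l$ acts nilpotently on the objects of $\ideal{\cone(x_l)}$ by \cite[Propositions~2.12 and~2.13]{Bal10}, and this ideal contains $z_1$ and $z_2$. After replacing the $x_l$ by powers, we have $x_l\otimes z_i=0$ for all $l$ and $i$. In the notation of Lemma~\ref{lem:koszul}, $\eta\otimes z_i$ is then split monic.

By Lemma~\ref{lem:split}, $t'\simeq t_1\oplus t_2$ with $\supp(t_i)=Z_i$. Let $e_1,e_2$ be the associated idempotents. Then $\pi e_1\eta'=\eta c$ for some $c\in R^0$, and hence $\pi e_2\eta'=\eta(1-c)$. One of $c$ and $1-c$ is a unit, say $c$. Then $\eta$ factors through $t_1$. Since $t_1\otimes z_2=0$, the split monomorphism $\eta\otimes z_2$ is zero. Thus $z_2=0$ and $Z_2=\emptyset$.
\end{proof}

\begin{Exa}
Let $X$ be proper over a noetherian ring $B$, with $H^0(X,\cat O_X)=B$. The ring $H^\bullet(X,\cat O_X)$ is finite over $B$, and its elements of positive degree are nilpotent. So the comparison map of $\Perf(X)$ is $X\to\Spec(B)$, and Theorem~\ref{thm:comparison} gives the Zariski Connectedness Theorem.
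\end{Exa}

\begin{Rem}
The comparison map in \cite[Example~17.10]{San25} has a disconnected fiber, and its graded ring is described there as noetherian. The scheme in question is the spectrum of a discrete valuation ring $V$ with its closed point doubled. Its cohomology ring is $V\oplus\operatorname{Frac}(V)/V$, in which the ideal $\operatorname{Frac}(V)/V$ is not finitely generated. That ring is therefore not noetherian, and the example is consistent with Theorem~\ref{thm:comparison}.
\end{Rem}

\end{document}
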